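\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VMO}{\textup{VMO}}
\newcommand{\BMO}{\textup{BMO}}
\newcommand{\UC}{\textup{UC}}
\newcommand{\MO}{\textup{MO}}
\newcommand{\Osc}{\textup{Osc}}

\begin{document}
\subjclass[2020]{Primary: 47B35; Secondary: 30H20, 81S10}
\keywords{Toeplitz operators, Hankel operators, Fock space,
semi-classical limit, vanishing mean oscillation}

\title[A short proof for Toeplitz quantization on Fock space]
{A short proof of the VMO theorem for Toeplitz quantization on Fock space}
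\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Coburn and Hagger proved that a bounded function $f$ on $\C^n$ has
vanishing mean oscillation exactly when the Toeplitz operators on the Fock
spaces $H^2_t$ satisfy
\begin{equation}\tag{$*$}
\lim_{t\to0}\|T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}\|_t
=\lim_{t\to0}\|T_g^{(t)}T_f^{(t)}-T_{fg}^{(t)}\|_t=0
\end{equation}
for every bounded $g$. We give a short, self-contained proof. The Hankel
estimate behind sufficiency is obtained by applying the Cauchy--Schwarz
inequality once to the reproducing formula. No decomposition of the symbol,
Carleson measure or $\bar\partial$-equation is involved. Necessity follows from
the theorems of Montel and Liouville, and needs only one of the two limits in
$(*)$. We also recover $(*)$ for unbounded uniformly continuous symbols, and the
limit $\|T_f^{(t)}\|_t\to\|f\|_\infty$ for all bounded symbols.
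\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Toeplitz quantization assigns to a function $f$ on $\C^n$ a family of operators
$T_f^{(t)}$ on Fock spaces $H^2_t$, with $t>0$ in the role of Planck's constant.
Two of the requirements for a deformation quantization in Rieffel's sense
\cite{R} make sense without any derivatives of the symbols:
\begin{equation}\label{limits}
\lim_{t\to0}\|T_f^{(t)}\|_t=\|f\|_\infty,\qquad
\lim_{t\to0}\|T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}\|_t=0 .
\end{equation}
After work of Coburn \cite{C} on smooth symbols and of Bauer and Coburn
\cite{BC} on bounded uniformly continuous ones, Bauer, Coburn and Hagger
\cite{BCH} determined the algebra $\mathcal A$ of all bounded $f$ that satisfy
$(*)$ for every bounded $g$. Their main theorem states that
\begin{equation}\label{main_identity}
\mathcal A=\VMO(\C^n)\cap L^\infty(\C^n).
\end{equation}
They also proved the second limit in \eqref{limits} for uniformly continuous
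symbols, bounded or not, and the first for all bounded symbols.

The two proofs of \eqref{main_identity} known to us reduce the problem to Hankel
operators $H_f^{(t)}$, and then quote a substantial theorem on their norms. In
\cite{BCH} this is Bauer's estimate \cite[Theorem 4.2]{B}. Following
\cite{BBCZ}, that estimate is obtained by splitting the symbol into its heat
transform, which is shown to be Lipschitz, and a remainder, which is controlled
by a Carleson type embedding. Hu and Virtanen \cite[Section 6]{HuV}, see also
\cite[Section 5]{V}, use their own estimate in terms of the local distance to
holomorphic functions. It applies to more general weights, and rests on another
splitting of the symbol, on Carleson measures and on solving the
$\bar\partial$-equation. Qin \cite{Q} has recently treated the corresponding
problem for Schatten norms.

Our aim is to prove \eqref{main_identity} directly from the reproducing formula.
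If $P^{(t)}$ is the projection onto $H^2_t$ and $c$ is any bounded function, then
\[
H_f^{(t)}u=(I-P^{(t)})\big(fu-P^{(t)}(cu)\big),\qquad u\in H^2_t .
\]
The kernel that represents the last bracket contains the factor $f(z)-c(w)$. We
take for $c(w)$ a Gaussian mean of $f$ around $w$. The Cauchy--Schwarz inequality
in $w$, followed by integration in $z$, then produces exactly the mean
oscillation of $f$ at time $2t$. This is the whole norm estimate, and the change
from $t$ to $2t$ is harmless as $t\to0$. For the converse we magnify $f$ on small
cubes. If $\|H_f^{(t)}\|_t\to0$, the magnified functions subconverge to a bounded
entire function, that is, to a constant.

Several ideas are borrowed. The reduction to Hankel operators and the splitting
of the integral in Lemma \ref{lem_VMO} are from \cite{BCH}. Proposition
\ref{prop_basic} is a Schur test. Such tests for Hankel kernels, with the symbol
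corrected by a term depending on the second variable, go back at least to
Stroethoff \cite{St}, and $c=f$ gives the familiar commutator kernel. Our
contribution here is to note that a scalar correction, with all of the
oscillation placed on one side of the test, makes the splitting of the symbol
unnecessary. The use of Liouville's theorem is adapted from the proof by Hagger
and Virtanen \cite{HaV} of the theorem of Berger and Coburn \cite{BeC} on compact
Hankel operators. They use translations to infinity and limit operators, where we
use magnifications and Montel's theorem.

The paper is arranged as follows. Section \ref{sec_notation} contains the norm
estimate. It is applied to uniformly continuous symbols in Section \ref{sec_UC}
and to $\VMO$ in Section \ref{sec_VMO}. Section \ref{sec_algebra} gives the
converse and the main result, Theorem \ref{thm_main}, whose proof consists of
Proposition \ref{prop_basic}, Lemma \ref{lem_VMO} and Proposition
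\ref{prop_converse}. The first limit in \eqref{limits} is proved in Section
\ref{sec_norm}, and Section \ref{sec_examples} has two examples. No result of the
papers cited above is used in the proofs.

\section{Notation and the basic norm estimate}\label{sec_notation}

We keep the normalization of \cite{BCH}. Let $dv$ be Lebesgue measure on
$\C^n\cong\R^{2n}$. For $t>0$ put
\[
\gamma_t(z)=\frac{1}{(4\pi t)^n}e^{-\frac{|z|^2}{4t}},\qquad
d\mu_t=\gamma_t\,dv,\qquad L^2_t=L^2(\C^n,d\mu_t).
\]
Each $\mu_t$ is a probability measure. We write $\|\cdot\|_t$ both for the norm of
$L^2_t$ and for operator norms. The Fock space $H^2_t$ consists of the entire
functions in $L^2_t$. The holomorphic polynomials are dense in it, and the
orthogonal projection onto it is
\begin{equation}\label{projection}
P^{(t)}u(z)=\int_{\C^n}K_t(z,w)u(w)\,d\mu_t(w),\qquad
K_t(z,w)=e^{\frac{\langle z,w\rangle}{4t}} .
\end{equation}
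Let $k_a^t=K_t(\cdot,a)/\sqrt{K_t(a,a)}$, a unit vector. Completing the square
gives
\begin{align}
|k_a^t(z)|^2\gamma_t(z)&=\gamma_t(z-a),\label{square1}\\
\sqrt{\gamma_t(z)}\,|K_t(z,w)|\,\sqrt{\gamma_t(w)}&=2^n\gamma_{2t}(z-w).
\label{square2}
\end{align}

The Toeplitz and Hankel operators
\[
T_f^{(t)}u=P^{(t)}(fu),\qquad H_f^{(t)}u=(I-P^{(t)})(fu)
\]
are defined for those $u\in H^2_t$ with $fu\in L^2_t$. Sums and products are taken
on their natural domains, and the norm of an operator is computed on its domain.
For bounded $f$ and $g$ we have $\|H_g^{(t)}\|_t\le\|g\|_\infty$ and
\begin{equation}\label{semicommutator}
T_{fg}^{(t)}-T_f^{(t)}T_g^{(t)}=\big(H_{\bar f}^{(t)}\big)^*H_g^{(t)},
\end{equation}
because both sides send $u$ to $P^{(t)}\big(f\,(I-P^{(t)})(gu)\big)$.

The heat transform of $f\in L^\infty(\C^n)$ is $\tilde f^{(t)}=f*\gamma_t$. Its mean
oscillation and the associated semi-norm are
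\[
\MO^t(f)(a)=\int_{\C^n}|f(a+z)-\tilde f^{(t)}(a)|^2\,d\mu_t(z),\qquad
\|f\|_{\BMO_*^t}=\sup_{a\in\C^n}\sqrt{\MO^t(f)(a)} .
\]
We set $f_{a,t}(z)=f(a+\sqrt t\,z)$. The map $z\mapsto a+\sqrt t\,z$ carries $\mu_1$
to $\gamma_t(\cdot-a)\,dv$. Since the mean is the best constant approximation in
$L^2$,
\begin{equation}\label{variance}
\MO^t(f)(a)=\min_{\lambda\in\C}\int_{\C^n}|f_{a,t}-\lambda|^2\,d\mu_1 .
\end{equation}

\begin{proposition}\label{prop_basic}
Let $t>0$ and $\Lambda\ge0$, and let $f$ and $c$ be measurable functions with
\[
\int_{\C^n}|f(z)-c(w)|^2\gamma_{2t}(z-w)\,dv(z)\le\Lambda^2
\qquad\text{for all }w\in\C^n .
\]
If $u$ and $cu$ belong to $L^2_t$, then
\begin{equation}\label{basic}
\big\|fP^{(t)}u-P^{(t)}(cu)\big\|_t\le2^n\Lambda\|u\|_t .
\end{equation}
If in addition $u\in H^2_t$, then $\|H_f^{(t)}u\|_t\le2^n\Lambda\|u\|_t$.
\end{proposition}

\begin{proof}
Put $R=fP^{(t)}u-P^{(t)}(cu)$ and $U=|u|\sqrt{\gamma_t}$. By \eqref{projection} and
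\eqref{square2},
\[
|R(z)|\sqrt{\gamma_t(z)}\le
2^n\int_{\C^n}|f(z)-c(w)|\,U(w)\,\gamma_{2t}(z-w)\,dv(w).
\]
The Cauchy--Schwarz inequality for the probability measure
$\gamma_{2t}(z-w)\,dv(w)$ gives
\[
|R(z)|^2\gamma_t(z)\le
4^n\int_{\C^n}|f(z)-c(w)|^2\,U(w)^2\,\gamma_{2t}(z-w)\,dv(w).
\]
Integrating in $z$ and interchanging the integrals, we obtain
$\|R\|_t^2\le4^n\Lambda^2\|u\|_t^2$. If $u\in H^2_t$, then $fu=R+P^{(t)}(cu)$, so
$H_f^{(t)}u=(I-P^{(t)})R$.
\end{proof}

Choosing the bounded function $c=\tilde f^{(2t)}$ yields:

\begin{corollary}\label{cor_basic}
For $f\in L^\infty(\C^n)$ and $t>0$ we have
$\|H_f^{(t)}\|_t\le2^n\|f\|_{\BMO_*^{2t}}$.
\end{corollary}

\section{Uniformly continuous symbols}\label{sec_UC}

This section recovers \cite[Theorem 3.4]{BCH} and is not needed for the main
theorem. Let $\UC(\C^n)$ be the space of uniformly continuous functions, and put
$\omega_f(r)=\sup\{|f(z)-f(w)|:|z-w|\le r\}$. Dividing a segment into pieces of
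length at most $r$ shows that
\begin{equation}\label{chain}
|f(w+z)-f(w)|\le\Big(1+\frac{|z|}{r}\Big)\omega_f(r).
\end{equation}
So for $f\in\UC(\C^n)$ the modulus $\omega_f$ is finite, and $f$ grows at most
linearly.

\begin{lemma}\label{lem_UC}
If $f\in\UC(\C^n)$, then
$\|H_f^{(t)}\|_t\le2^n(1+\sqrt{8n})\,\omega_f(\sqrt t)$. Moreover,
$fP^{(t)}u\in L^2_t$ whenever $u,fu\in L^2_t$.
\end{lemma}

\begin{proof}
We have $\int|z|^2\,d\mu_{2t}=8nt$. By \eqref{chain} with $r=\sqrt t$ and Minkowski's
inequality, Proposition \ref{prop_basic} applies with $c=f$ and
$\Lambda=(1+\sqrt{8n})\,\omega_f(\sqrt t)$. It gives both statements.
\end{proof}

\begin{lemma}\label{lem_product}
Let $f,g\in L^\infty(\C^n)\cup\UC(\C^n)$. Then $T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}$ is
densely defined, and its norm is at most
$\|H_{\bar f}^{(t)}\|_t\|H_g^{(t)}\|_t$.
\end{lemma}

\begin{proof}
The domain consists of all $u\in H^2_t$ for which $gu$, $fgu$ and $fP^{(t)}(gu)$ lie
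in $L^2_t$. It contains the holomorphic polynomials, by Lemma \ref{lem_UC} if $f$
is unbounded. For $u$ in the domain and a holomorphic polynomial $p$,
\[
\big\langle T_{fg}^{(t)}u-T_f^{(t)}T_g^{(t)}u,\,p\big\rangle_t
=\big\langle H_g^{(t)}u,\,\bar fp\big\rangle_t
=\big\langle H_g^{(t)}u,\,H_{\bar f}^{(t)}p\big\rangle_t .
\]
Take the supremum over $\|p\|_t\le1$.
\end{proof}

\begin{theorem}\label{thm_UC}
If $f\in\UC(\C^n)$, then $\|H_f^{(t)}\|_t\to0$ as $t\to0$, and $(*)$ holds for every
$g\in L^\infty(\C^n)\cup\UC(\C^n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_UC}, the norms of $H_f^{(t)}$ and $H_{\bar f}^{(t)}$ tend to $0$,
while those of $H_g^{(t)}$ and $H_{\bar g}^{(t)}$ stay bounded as $t\to0$. Apply
Lemma \ref{lem_product} in both orders.
\end{proof}

\section{Bounded symbols in VMO}\label{sec_VMO}

For a cube $E\subset\R^{2n}$ of volume $|E|$ let
\[
f_E=\frac1{|E|}\int_Ef\,dv,\qquad
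\Osc_E(f)=\frac1{|E|}\int_E|f-f_E|\,dv .
\]

\begin{definition}
A function $f\in L^\infty(\C^n)$ belongs to $\VMO(\C^n)$ if
\[
\lim_{r\to0}\,\sup\big\{\Osc_E(f):E\text{ is a cube with }|E|\le r\big\}=0 .
\]
\end{definition}

The usual additional requirement $f\in\BMO$ is automatic for bounded $f$.

\begin{lemma}\label{lem_VMO}
If $f\in\VMO(\C^n)\cap L^\infty(\C^n)$, then $\|f\|_{\BMO_*^t}\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $M=\|f\|_\infty$, fix a cube $Q$ centered at $0$, and put $E=a+\sqrt t\,Q$. We
use \eqref{variance} with $\lambda=f_E$. Since $|f-f_E|\le2M$ and $\gamma_1\le1$,
integrating separately over $Q$ and its complement gives
\[
\MO^t(f)(a)\le2M|Q|\,\Osc_E(f)+4M^2\mu_1(\C^n\setminus Q).
\]
As $t\to0$, the first term tends to $0$ uniformly in $a$. The second is
arbitrarily small for large $Q$.
\end{proof}

The next statement is \cite[Theorem 4.9]{BCH}.

\begin{theorem}\label{thm_VMO}
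If $f\in\VMO(\C^n)\cap L^\infty(\C^n)$, then $\|H_f^{(t)}\|_t\to0$ as $t\to0$, and
$(*)$ holds for every $g\in L^\infty(\C^n)\cup\UC(\C^n)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor_basic} and Lemma \ref{lem_VMO}, the norms of $H_f^{(t)}$ and
$H_{\bar f}^{(t)}$ tend to $0$. Conclude as in Theorem \ref{thm_UC}.
\end{proof}

\section{The Fock quantization algebra}\label{sec_algebra}

As in \cite{BCH}, we consider the two sets
\begin{align*}
\mathcal A&=\big\{f\in L^\infty(\C^n):
(*)\text{ holds for all }g\in L^\infty(\C^n)\big\},\\
\mathcal B&=\big\{f\in L^\infty(\C^n):\lim_{t\to0}\|f\|_{\BMO_*^t}=0\big\}.
\end{align*}

\begin{proposition}\label{prop_converse}
If $f\in L^\infty(\C^n)$ and $\|H_f^{(t)}\|_t\to0$ as $t\to0$, then
$f\in\VMO(\C^n)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\delta>0$ and cubes $E_j$, with centers $a_j$ and side
lengths $\sqrt{t_j}\to0$, such that $\Osc_{E_j}(f)\ge\delta$. Write $k_j$ for
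$k_{a_j}^{t_j}$ and put
\[
f_j(z)=f(a_j+\sqrt{t_j}\,z),\qquad
h_j(z)=\frac{T_f^{(t_j)}k_j}{k_j}\big(a_j+\sqrt{t_j}\,z\big).
\]
The function $h_j$ is entire because $k_j$ has no zeros. By \eqref{square1},
\[
\int_{\C^n}|f_j-h_j|^2\,d\mu_1=\|H_f^{(t_j)}k_j\|_{t_j}^2\longrightarrow0 .
\]
As $|f_j|\le\|f\|_\infty$, the $h_j$ are bounded in $L^2(\mu_1)$, and hence locally
uniformly bounded by \eqref{projection}. By Montel's theorem we may assume that
they converge locally uniformly to an entire function $h$. Then $f_j\to h$ in
$L^2(B,dv)$ for every ball $B$. Thus $|h|\le\|f\|_\infty$, and $h$ is constant by
Liouville's theorem. The unit cubes $Q_j=(E_j-a_j)/\sqrt{t_j}$ lie in one ball $B$,
so
\[
\delta\le\Osc_{E_j}(f)=\Osc_{Q_j}(f_j)\le2\int_B|f_j-h|\,dv\longrightarrow0 ,
\]
a contradiction.
\end{proof}

We arrive at the main theorem of Bauer, Coburn and Hagger
\cite[Proposition 5.2 and Theorem 5.7]{BCH}.

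\begin{theorem}\label{thm_main}
For $f\in L^\infty(\C^n)$ the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\VMO(\C^n)$,
\item[(ii)] $f\in\mathcal B$,
\item[(iii)] $f\in\mathcal A$,
\item[(iv)] $\|H_f^{(t)}\|_t\to0$ as $t\to0$.
\end{itemize}
Moreover, $\mathcal A=\mathcal B=\VMO(\C^n)\cap L^\infty(\C^n)$ is a closed subalgebra
of $L^\infty(\C^n)$ that is invariant under complex conjugation.
\end{theorem}

\begin{proof}
Lemma \ref{lem_VMO} is (i)$\Rightarrow$(ii). By \eqref{semicommutator} and Corollary
\ref{cor_basic}, applied to $f$ and $\bar f$, both norms in $(*)$ are at most
$2^n\|f\|_{\BMO_*^{2t}}\|g\|_\infty$. This gives (ii)$\Rightarrow$(iii). For
(iii)$\Rightarrow$(iv) take $g=\bar f$ and note that, by \eqref{semicommutator},
\begin{equation}\label{self}
\|T_{\bar f}^{(t)}T_f^{(t)}-T_{|f|^2}^{(t)}\|_t=\|H_f^{(t)}\|_t^2 .
\end{equation}
Proposition \ref{prop_converse} is (iv)$\Rightarrow$(i).

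The semi-norm $\|\cdot\|_{\BMO_*^t}$ is invariant under conjugation and is at most
$\|\cdot\|_\infty$. So $\mathcal B$ is a closed, conjugation invariant subspace.
Finally, write $fg-\alpha\beta=f(g-\beta)+\beta(f-\alpha)$ with
$\alpha=\tilde f^{(t)}(a)$ and $\beta=\tilde g^{(t)}(a)$. Then \eqref{variance} gives
\[
\|fg\|_{\BMO_*^t}\le\|f\|_\infty\|g\|_{\BMO_*^t}+\|g\|_\infty\|f\|_{\BMO_*^t},
\]
so $\mathcal B$ is an algebra.
\end{proof}

\begin{remark}
The converse in \cite{BCH} uses both $H_f^{(t)}$ and $H_{\bar f}^{(t)}$, whereas (iv)
involves only one of them. By \eqref{self} and conjugation invariance, either limit
in $(*)$, for the single symbol $g=\bar f$, already forces $f\in\VMO(\C^n)$. This is
the semi-classical counterpart of the Berger--Coburn theorem \cite{BeC}. Related
one-sided statements for Schatten norms appear in \cite{Q}.
\end{remark}

\section{On the norms of Toeplitz operators}\label{sec_norm}

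In \cite[Theorem 6.2]{BCH} the following limit is derived from the
Hardy--Littlewood maximal inequality and Egorov's theorem. The standard weak-$*$
lower semi-continuity of the norm is enough.

\begin{theorem}
For every $f\in L^\infty(\C^n)$,
\[
\lim_{t\to0}\|\tilde f^{(t)}\|_\infty=\lim_{t\to0}\|T_f^{(t)}\|_t=\|f\|_\infty .
\]
\end{theorem}

\begin{proof}
By \eqref{square1} we have $\tilde f^{(t)}(a)=\langle T_f^{(t)}k_a^t,k_a^t\rangle_t$, so
$\|\tilde f^{(t)}\|_\infty\le\|T_f^{(t)}\|_t\le\|f\|_\infty$. Let $\varphi\in L^1(\C^n,dv)$
have norm $1$. Since $\varphi*\gamma_t\to\varphi$ in $L^1$ and $\gamma_t$ is even,
\[
\Big|\int f\varphi\,dv\Big|
=\lim_{t\to0}\Big|\int f\,(\varphi*\gamma_t)\,dv\Big|
=\lim_{t\to0}\Big|\int\tilde f^{(t)}\varphi\,dv\Big|
\le\liminf_{t\to0}\|\tilde f^{(t)}\|_\infty .
\]
The supremum of the left side over all such $\varphi$ is $\|f\|_\infty$.
\end{proof}

\begin{remark}
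The classical fact that $\tilde f^{(t)}\to f$ almost everywhere, which is also
recorded in \cite[Theorem 6.2]{BCH}, is not needed above. It holds at each Lebesgue
point $a$ of $f$ because, for every cube $Q$ centered at $0$,
\[
|\tilde f^{(t)}(a)-f(a)|\le
\int_Q|f_{a,t}-f(a)|\,dv+2\|f\|_\infty\,\mu_1(\C^n\setminus Q).
\]
\end{remark}

\section{Examples}\label{sec_examples}

In both examples $n=1$.

\smallskip\noindent
{\bf (A):} The order in $t$ in Lemma \ref{lem_UC} cannot be improved. For
$f(z)=\bar z$ we have $\omega_f(\sqrt t)=\sqrt t$ and $P^{(t)}f=0$. Hence
$\|H_f^{(t)}\|_t\ge\|H_f^{(t)}1\|_t=2\sqrt t$.

\smallskip\noindent
{\bf (B):} Boundedness of $f$, which is what makes Liouville's theorem available,
cannot be dropped from Proposition \ref{prop_converse}. For $f(z)=z^2$ every
$H_f^{(t)}$ vanishes on its domain. However, for any square $Q$, no matter how small,
\[
\Osc_{a+Q}(f)\ge2|a|\,\Osc_Q(z)-\Osc_Q(z^2)\longrightarrow\infty
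\qquad\text{as }|a|\to\infty .
\]

\end{document}
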